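# Estimating Network-Specific Spillover Effects without Observing the Other Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Experimental subjects are connected through several networks, of which researchers usually measure one. The standard estimator of the spillover effect specific to that network is then biased despite randomization, and existing remedies provide bounds. We show that this effect can often be estimated from a single experiment with no data on the other networks. Suppose that unobserved networks duplicate at most a fraction $\theta$ of each subject's observed ties, and that the response to further treated neighbors in the observed network levels off at geometric rate $\rho$. Effects through the unobserved networks may take any form. On every network whose degrees grow faster than $\log N$ and more slowly than any power of the sample size $N$, estimation at a polynomial rate is possible if and only if $\rho+2\theta<1$. We find the exact minimax exponent over all designs and estimators. For capped exposures, such as having at least one treated neighbor, the optimal mean squared error is $N^{-(1-2\theta)/(1-\theta)+o(1)}$ when $\theta<1/2$. We also characterize when unbiased estimation is possible at fixed degree, and give a rate-optimal sensitivity analysis.

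## 1 Introduction

A central question in the study of social influence is which relationships carry it. In the Facebook mobilization experiment of Bond et al. (2012), most transmission occurred between close friends, who were also likely to meet in person. In villages, advice, lending and social ties overlap but predict diffusion differently (Chandrasekhar et al., 2024). An effect found along the ties of one network may therefore have traveled through another.

Egami (2021) formalized this question through the *average network-specific spillover effect* (ANSE). He showed that it can be estimated when all relevant networks are observed, derived the bias of the weighting estimator when one is omitted, and proposed sensitivity analyses. This leaves open whether some other design or estimator can recover the ANSE when the other networks are never measured.

In this article, we give a sharp answer. When a subject has more treated neighbors in the observed network, her exposure in the unobserved networks also grows, but it grows by random sampling of the ties that the networks share. This sampling restricts the dose-response curves that unobserved networks can produce, whatever their effects are. If the response to the observed network levels off quickly enough, the two channels can be separated.

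In Section 2, we show that at fixed degree the ANSE is estimable exactly when an exposure level pools more neighbor counts than there are shared ties. In Section 3, we introduce a design and a class of estimators for large neighborhoods and derive their exact bias. Section 4 contains the main result: the threshold $\rho+2\theta=1$ and the optimal rate below it. In Section 5, we determine how much accuracy is lost when the assumptions hold only approximately.

Our work builds on the literature on exposure mappings (Hudgens and Halloran, 2008; Aronow and Samii, 2017). Under unknown or misspecified interference, one can estimate direct effects (Sävje, Aronow and Hudgens, 2021), expected exposure effects (Sävje, 2024), and, by polynomial extrapolation across rollout stages, total effects (Cortez, Eichhorn and Yu, 2022). These estimands do not hold the unobserved channel fixed. Weinstein and Nevo (2023) need one of several measured networks to be correct. Schröder et al. (2026) give sharp bounds in a sensitivity model. Minimax theory for network experiments (Kandiros, Harshaw and Sävje, 2026; Karwa and Airoldi, 2026) has addressed other estimands. To our knowledge, no earlier work gives a consistent nonparametric estimator of the ANSE when a relevant, overlapping network is unobserved.

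We borrow several ideas. Choosing weights by a linear program and analyzing its dual by complex analysis follows work on population recovery (Moitra and Saks, 2013; Polyanskiy, Suresh and Wu, 2017). Our calculation for $\rho=0$ is close to the three-lines argument of the latter paper. The case $\rho>0$ requires separating two unknown components, which leads to a saddle point. Our simplest weights are a form of inclusion–exclusion (cf. Linial and Nisan, 1990). The design adapts ego-centered randomization (Saint-Jacques et al., 2019; Kandiros et al., 2024). The threshold of one half recalls the majority rule for invalid instruments in linear models (Kang et al., 2016), although here the shared ties differ across subjects and are never recovered.

## 2 Spillover Effects in Observed and Unobserved Networks

Our running example is an online experiment in which Facebook friendships are recorded and face-to-face contacts are not.

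### 2.1 The Setup

There are $N$ units with random treatments $T_i\in\{0,1\}$ and fixed potential outcomes. In the observed undirected network $\mathcal G$, unit $i$ has a set $\mathcal N_i^{\mathcal G}$ of $d_i\ge1$ neighbors, of whom $G_i$ are treated. Let $\mathcal N_i^{\mathcal U}$ be the set of her neighbors in all unobserved networks together, and let $U_i$ be the vector of their treatments. Her *shared ties* are $S_i=\mathcal N_i^{\mathcal G}\cap\mathcal N_i^{\mathcal U}$.

**Assumption 1 (Interference in Multiple Networks).** The observed outcome is $Y_i=Y_i(T_i,G_i,U_i)$, where $Y_i(t,k,u)\in[0,1]$ is defined for all $t\in\{0,1\}$, $0\le k\le d_i$ and $u$. A known number $\Delta$ bounds every $d_i$, and each unit belongs to at most $\Delta$ of the sets $\mathcal N_i^{\mathcal U}$.

Egami's stratified interference is the case in which $u$ matters only through its treated proportion. We allow any number of unobserved networks, unequal influence within them, arbitrary interactions across networks, and arbitrary heterogeneity across units.

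### 2.2 Causal Quantity of Interest

We study spillovers on untreated units.

**Definition 1 (ANSE; Egami, 2021).** For higher counts $k_i^H$ and a lower count $k^L$,
$$
\tau=\frac1N\sum_{i=1}^N \mathbb E\left[Y_i(0,k_i^H,U_i)-Y_i(0,k^L,U_i)\mid T_i=0,\ G_i=k^L\right].
$$

In the example, $\tau$ is the effect of raising the number of treated Facebook friends while leaving face-to-face exposure unchanged. As in Egami's definition, the design supplies the distribution of $U_i$.

A *population* consists of the unobserved neighborhoods and the potential outcomes. For a given $\mathcal G$ and a class of populations, the minimax risk is
$$
R_N=\inf_{\text{design},\ \hat\tau}\ \sup_{\text{population}}\ \mathbb E(\hat\tau-\tau)^2 .
$$
The infimum covers all designs under which $\tau$ is defined. Estimators may use $\mathcal G$, the outcomes, and all the randomness of the design.

### 2.3 Unbiased Estimation

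Many exposure mappings pool several counts into one level. Examples are having any treated neighbor (Aronow and Samii, 2017) and exceeding an absolute or fractional threshold (Ugander et al., 2013). The variation within such a level can reveal the unobserved channel.

**Theorem 1 (Unbiased Estimation of the ANSE).** Let all degrees equal $d$ and let $k_i^H=k^H$. Fix $d$, $\Delta$, an integer $s\le d$, and a set $\mathcal H\subset\{0,\dots,d\}$ containing $k^H$ but not $k^L$. Consider the populations satisfying Assumption 1 with $|S_i|\le s$ and $Y_i(0,k,u)=Y_i(0,k^H,u)$ for all $k\in\mathcal H$.

(a) Suppose $|\mathcal H|>s$, and choose $\mathcal H_0\subset\mathcal H$ of size $s+1$. Under a Bernoulli design with any fixed probability in $(0,1)$, the estimator
$$
\hat\tau=\sum_{k\in\mathcal H_0}\Bigg(\prod_{l\in\mathcal H_0\setminus\{k\}}\frac{k^L-l}{k-l}\Bigg)\widehat Y(k)-\widehat Y(k^L),
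\qquad
\widehat Y(k)=\frac1N\sum_i\frac{\mathbf 1\{T_i=0,G_i=k\}\,Y_i}{\Pr(T_i=0,G_i=k)},
$$
is unbiased and has variance $O(1/N)$.

(b) If $|\mathcal H|\le s$, then $\liminf_N R_N>0$.

The proof is in Appendix B.1. For example, suppose subjects have five observed friends and respond in that network only to whether any is treated. The ANSE is then identified provided each subject has one tie that is not shared. We need not know which tie it is.

Without pooling, part (b) shows that one shared tie per subject defeats every design and estimator. Some restriction on the observed channel is therefore unavoidable.

## 3 Exact Bias Formula

The weights in Theorem 1 can grow exponentially with the number of shared ties, and they rely on exact pooling. We now allow large neighborhoods and gradual saturation.

**Assumption 2 (Overlap).** For some $\theta\in(0,1)$, $|S_i|\le\theta d_i$ for all $i$.

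Here $\theta$ bounds the share of Facebook friends who are also offline contacts. Egami's overlap parameter instead divides by the number of offline contacts.

Let $\operatorname{osc}_i(k)$ be the maximum of $|Y_i(0,j,u)-Y_i(0,j',u)|$ over $j,j'\ge k$ and all $u$, with value zero for $k>d_i$.

**Assumption 3 (Saturation in $\mathcal G$).** For some $\rho\in[0,1]$ and integer $r\ge1$,
$$
\frac1N\sum_i\operatorname{osc}_i(k)\le\Lambda(k):=\begin{cases}1,&k<r,\\ \rho^{\,k-r+1},&k\ge r.\end{cases}
$$

When $\rho=0$, exposure is capped at $r$ treated neighbors, and $r=1$ gives the any-treated-neighbor exposure. Intermediate values allow diminishing returns, or personal adoption thresholds with a geometric tail. When $\rho=1$ there is no restriction. The unobserved networks need not saturate.

From now on, $k_i^H=\lceil g^Hd_i\rceil$ for a fixed $g^H\in(0,1]$, and $k^L=0$ unless stated otherwise.

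**Design.** Let $m=\lceil(\log N)^2\rceil$ and $q=1/(2\Delta^2)$.

1. Each unit independently becomes *focal* with probability $q$.
2. Each focal unit picks $k$ uniformly from $\{0,\dots,m\}$ and draws $k$ of its observed neighbors uniformly with replacement.
3. A unit is treated if and only if it is drawn.

Let $C_i$ be the event that no unit other than $i$ draws $i$ or an observed neighbor of $i$. Let $E_{ik}$ be the event that $C_i$ occurs and $i$ is focal with $k$ draws. Its probability can be computed from $\mathcal G$. For weights $c=(c_0,\dots,c_m)$, define
$$
\hat\mu_k=\frac1N\sum_i\frac{\mathbf 1\{E_{ik}\}\,Y_i}{\Pr(E_{ik})},\qquad
\hat\tau_c=\sum_{k=0}^m c_k\hat\mu_k-\hat\mu_0 .
$$

Let $J_k$ be the number of distinct values in $k$ uniform draws from $d_{\min}$ objects. Put
$$
P_{kh}=\binom kh\theta^h(1-\theta)^{k-h},\qquad
\omega_k=\mathbb E\,\Lambda\big(\min\{J_k,\lceil g^Hd_{\min}\rceil\}\big),\qquad
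\delta_N=\frac{13(m+1)\Delta}{\sqrt N}.
$$

**Theorem 2 (Bias and Variance).** Under Assumptions 1–3, there are numbers $a(h)\in[0,1]$ and $|b(k)|\le\omega_k$ such that, for every $c$,
$$
\mathbb E\hat\tau_c-\tau=\sum_h a(h)\Big(\sum_kc_kP_{kh}-\mathbf 1\{h=0\}\Big)+\sum_kc_kb(k).
$$
Hence the absolute bias is at most
$$
B(c)=\sum_h\Big|\sum_kc_kP_{kh}-\mathbf 1\{h=0\}\Big|+\sum_k|c_k|\,\omega_k .
$$
The standard deviation of $\hat\tau_c$ is at most $\delta_N(1+\|c\|_1)$.

The proof is in Appendix B.2. The first term of the bias comes from the unobserved networks and the second from incomplete saturation. The choice of weights controls both.

To illustrate, take the any-treated-neighbor exposure. Set $c_k=(-1)^{k+1}\binom jk$ for $1\le k\le j$, and $c_k=0$ otherwise. The terms in the first sum of $B(c)$ are the absolute coefficients of $\theta^j(1-z)^j$, so $B(c)=(2\theta)^j$.

With $\theta=0.1$, comparing one treated neighbor with none has bias bound $0.2$. The estimator $3\hat\mu_1-3\hat\mu_2+\hat\mu_3-\hat\mu_0$ has bias bound $0.008$. These weights do not depend on $\theta$, and their bias vanishes as $j$ grows for every $\theta<1/2$.

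## 4 Optimal Estimation

We choose the weights by the linear program
$$
c^*\in\arg\min_c\ \{B(c)+\delta_N\|c\|_1\}. \tag{1}
$$

To see where the threshold comes from, suppose the response to $h$ treated shared ties is $z^h$, with $|z|\le1$. After $k$ draws it appears in the data as $(1-\theta+\theta z)^k$. Unobserved networks can therefore imitate the curve $w^k$ for any $w$ in the first of the two complex disks
$$
D_{\mathcal U}=\{w:|w-(1-\theta)|\le\theta\},\qquad D_{\mathcal G}=\{w:|w|\le\rho\}.
$$
The observed network can approach its plateau along $w^k$ for any $w$ in the second. The disks are disjoint exactly when $\rho+2\theta<1$.

**Definition 2 (Separation Exponent).** Suppose $\rho+2\theta<1$. Let $v(w)$ be the probability that planar Brownian motion started at $w$ reaches the unit circle before either disk. Define
$$
\alpha(\theta,\rho)=\sup_{\rho<x<1-2\theta}v(x).
$$
If $\rho+2\theta\ge1$, set $\alpha(\theta,\rho)=0$.

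Appendix A.1 shows that, when $\rho+2\theta<1$,
$$
0<\alpha(\theta,\rho)\le\frac{1-\rho-2\theta}{(1-\rho)(1-\theta)},\qquad
\alpha(\theta,0)=\frac{1-2\theta}{1-\theta}. \tag{2}
$$

**Theorem 3 (Threshold and Minimax Rate for the ANSE).** Fix $\theta$, $\rho$, $r$ and $g^H$. Take any sequence of observed networks with $d_{\min}/\log N\to\infty$ and $\Delta=N^{o(1)}$. Over the populations satisfying Assumptions 1–3,
$$
R_N=N^{-\alpha(\theta,\rho)+o(1)}.
$$
If $\rho+2\theta<1$, the design of Section 3 with weights (1) attains this rate. If $\rho+2\theta>1$, then $R_N\ge10^{-4}$ for all large $N$.

The proof is in Appendices B.3 and B.4. The theorem has three implications.

First, moderate overlap has a small effect on the exponent. If exposure is capped and at most one Facebook friend in ten is an offline contact, the mean squared error is $N^{-8/9+o(1)}$, however strong offline influence may be.

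Second, the transition is abrupt. Just above the threshold, the risk exceeds an absolute constant. The lower bounds use a single undirected unobserved network and stratified interference, so they hold within Egami's original model. They also use populations whose ANSE is the same under every design. Inconsistency persists even if all spillovers are known to be nonnegative.

Third, the upper bound extends beyond the stated range of degrees. Below the threshold, the proof gives mean squared error at most $\delta_N^{2\alpha-o(1)}$ whenever $\delta_N\to0$ and $d_{\min}/\log N\to\infty$. This permits degrees almost as large as $\sqrt N$. For the any-treated-neighbor exposure, no condition on $d_{\min}$ is needed.

Consistency does not require a special design.

**Corollary 1 (Bernoulli Experiments).** Suppose Assumptions 1–3 hold with $\rho+2\theta<1$, $d_{\min}\to\infty$ and $N/\Delta^2\to\infty$. Consider a Bernoulli design with probability $p\le1/2$ such that $pd_{\min}\ge1$ and $pd_{\max}=o(\log(N/\Delta^2))$. For every fixed $k^L\ge0$, the ANSE has a uniformly consistent estimator.

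The proof is in Appendix B.5. If effects are additive across networks, differences of these estimators also recover the ANSE between any two fixed counts.

## 5 Sensitivity Analysis

Saturation and overlap are substantive assumptions, and exposure models cannot in general be validated from the experiment itself (Gao et al., 2026). We say that they hold *up to $\varepsilon$* if Assumption 2 fails for at most $\varepsilon N$ units and Assumption 3 holds with $\Lambda(k)+\varepsilon$.

**Theorem 4 (Sensitivity Analysis).** Suppose Assumption 1 holds and Assumptions 2–3 hold up to $\varepsilon$.

(a) Under the design of Section 3, for every $c$ and $\gamma\in(0,1)$, the interval
$$
\hat\tau_c\pm\Big\{B(c)+\big(2\varepsilon+\delta_N/\sqrt\gamma\big)(1+\|c\|_1)\Big\}
$$
contains $\tau$ with probability at least $1-\gamma$.

(b) Suppose the degree conditions of Theorem 3 hold, $\rho+2\theta<1$, and $\varepsilon=N^{-\nu}$ for a fixed $\nu>0$. Over this larger class,
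$$
R_N=\big(N^{-1}+\varepsilon^2\big)^{\alpha(\theta,\rho)+o(1)}.
$$

The proof is in Appendix B.6. The interval is valid in finite samples and accounts for the effect of unobserved networks on both bias and variance. It requires no guess about the size of the unobserved spillover effect. Part (b) shows that a violation of size $\varepsilon$ costs about $\varepsilon^\alpha$ in accuracy, and that no procedure does better.

## 6 Concluding Remarks

Whether spillovers can be attributed to an observed network depends on how many of its ties are duplicated elsewhere and how quickly its influence saturates. We have located the boundary, found the optimal exponent, and given a procedure that attains it.

Several questions remain. First, our rates are exact only up to factors $N^{o(1)}$, and the constants in our intervals are conservative. Applications will need sharper variance bounds. Second, we have not determined the optimal dependence on degrees that grow polynomially. Third, stronger shape restrictions on the unobserved channel could move the threshold.

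---

# Supplementary Appendix

## A Preliminaries

We set $0^0=1$ and use two standard results.

- **Efron–Stein inequality** (Boucheron et al., 2013, Theorem 3.1). Let $X$ be a square-integrable function of independent variables. If $X^{(l)}$ is any function of all but the $l$th variable, then $\operatorname{Var}X\le\sum_l\mathbb E(X-X^{(l)})^2$.
- **Lindelöf's maximum principle** (see Garnett and Marshall, 2005, Chapter I). Let a subharmonic function be bounded above on a bounded plane domain. If its upper limit is at most $t$ at all but finitely many boundary points, then it is at most $t$ throughout.

### A.1 Properties of the Exponent

Let $\Omega=\{|w|<1\}\setminus(D_{\mathcal G}\cup D_{\mathcal U})$. The function $v$ is bounded and harmonic on $\Omega$. Apart from the point $1$, its boundary values are $1$ on the unit circle and $0$ on the two inner circles. When $\rho=0$, the point $0$ is almost surely never hit and imposes no condition. Define
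$$
\phi_\theta(w)=\frac{1-2\theta/(1-w)}{1-\theta}.
$$
The real part of $1/(1-w)$ equals $1/2$ on the unit circle and $1/(2\theta)$ on $\partial D_{\mathcal U}$, and lies between these values on $\Omega$. Hence $v=\operatorname{Re}\phi_\theta$ when $\rho=0$, and $0<v\le\operatorname{Re}\phi_\theta$ in general. Since $\phi_\theta$ decreases on $(\rho,1-2\theta)$, (2) follows. In particular, $\alpha<1$.

Now let $\rho+2\theta\le1$ and $0<\theta'<\theta$, and let $v'$ correspond to $\theta'$. At points of $D_{\mathcal U}$ where $v'$ is defined,
$$
v'\le\operatorname{Re}\phi_{\theta'}\le\kappa:=\frac{1-\theta'/\theta}{1-\theta'}.
$$
If $\rho+2\theta=1$, this covers the whole interval $(\rho,1-2\theta')$. Otherwise the maximum principle also gives $v'\le v+\kappa$ on $\Omega$. In both cases,
$$
\limsup_{\theta'\uparrow\theta}\alpha(\theta',\rho)\le\alpha(\theta,\rho). \tag{A1}
$$

### A.2 A Separating Contour

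Suppose $\rho+2\theta<1$. For small $\eta\ge0$, define
$$
\Omega_\eta=\{w:\ \rho+3\eta<|w|<1+2\eta,\ \ |w-1+\theta|>\theta+\eta\}.
$$
Let $v_\eta(w)$ be the probability that Brownian motion from $w$ leaves $\Omega_\eta$ through the outer circle. Thus $\Omega_0=\Omega$ and $v_0=v$.

On the event defining $v(x)$, the path almost surely leaves the closed unit disk before touching either inner disk. It then leaves $\Omega_\eta$ through the outer circle for all small $\eta$. Fatou's lemma gives
$$
\liminf_{\eta\downarrow0}v_\eta(x)\ge v(x). \tag{A2}
$$

**Lemma 1.** Suppose $w_0\in\Omega_\eta$, $\operatorname{Im}w_0\ge0$ and $v_\eta(w_0)>t>0$. There is a piecewise smooth path from $w_0$ to $-(1+2\eta)$ in the closed upper half-plane along which $v_\eta>t$. It lies in the union of $\Omega_\eta$ and the outer circle, and avoids the point $1$.

*Proof.* Consider the component of $\{v_\eta>t\}$ containing $w_0$. It accumulates at a point of the outer circle other than $1$, since otherwise the maximum principle would give $v_\eta\le t$ on it. Near that point $v_\eta>t$, so a polygonal path joins $w_0$ to the outer circle within $\{v_\eta>t\}$. Reflect the parts below the real axis, using $v_\eta(\bar w)=v_\eta(w)$. Then follow the circle counterclockwise to its left endpoint. ∎

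Suppose such a path starts at a real point between the two inner disks. Following it and returning along its mirror image gives a closed curve $\Gamma$ with winding number $1$ about $D_{\mathcal G}$ and $0$ about $D_{\mathcal U}$. Indeed, seen from the center of $D_{\mathcal G}$, the argument along the upper path goes from $0$ to $\pi$. Seen from the center of $D_{\mathcal U}$, it goes from $\pi$ to $\pi$.

### A.3 Populations for the Lower Bounds

For $|\mu|\le1/2$, let $F_\mu$ be the distribution function with density $1+\mu(2y-1)$ on $[0,1]$. Its mean is $1/2+\mu/6$. Implicit differentiation of $F_\mu(y)=y+\mu(y^2-y)$ gives $0\le\partial F_\mu^{-1}/\partial\mu\le1/2$.

Take random sets $S_i\subset\mathcal N_i^{\mathcal G}$, independent uniform variables $Z_i$, and a function $\mu(k,h)$ bounded by $1/2$ in absolute value. Define two priors on populations, one for each sign, by
$$
\mathcal N_i^{\mathcal U}=S_i,\qquad Y_i(0,k,u)=F^{-1}_{\pm\mu(k,|u|)}(Z_i),\qquad Y_i(1,k,u)=Z_i, \tag{A3}
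$$
where $|u|$ is the number of ones in $u$.

Suppose that, uniformly over designs:

1. the two laws of the data have total variation distance $o(1)$; and
2. with probability $1-o(1)$ under prior $\pm$, the population is in the class and $|\tau\mp\beta|\le|\beta|/2$.

Then, under one of the priors, any estimator fails to have the correct sign with probability at least $1/2-o(1)$. Its error on the class is therefore at least $|\beta|/2$ with probability at least $1/2-o(1)$. Consequently,
$$
R_N\ge\beta^2/10\quad\text{for large }N. \tag{A4}
$$

## B Proofs

### B.1 Proof of Theorem 1

(a) Let $p_i(k)=\mathbb E[Y_i(0,k^H,U_i)\mid T_i=0,G_i=k]$. Averaging over the independent treatments outside $\mathcal N_i^{\mathcal G}$ leaves a multilinear polynomial in at most $s$ treatments. Given $G_i=k$, a monomial of degree $j$ has mean $\binom kj/\binom dj$. Thus $p_i$ is a polynomial in $k$ of degree at most $s$.

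For $k\in\mathcal H$, $\mathbb E\widehat Y(k)=N^{-1}\sum_ip_i(k)$. Lagrange interpolation at $k^L$ gives the first term of $\tau$, and $\mathbb E\widehat Y(k^L)$ is the second. The summands of the estimator are bounded, and each treatment enters at most $2\Delta+1$ of them. Efron–Stein gives variance $O(1/N)$.

(b) Let the $S_i$ be independent uniform $s$-subsets of $\mathcal N_i^{\mathcal G}$. For any assignment with $G_i=k$, the number $H_k$ of treated members of $S_i$ is hypergeometric, and
$$
\mathbb E\binom{H_k}j=\binom sj\binom kj\Big/\binom dj .
$$
For $0\le j\le s$, these functions of $k$ span the polynomials of degree at most $s$. Hence there are $\kappa\ne0$ and $|a(h)|\le1/2$ with $\mathbb Ea(H_k)=\kappa\prod_{l\in\mathcal H}(k-l)$.

Use (A3) with $\mu(k,h)=a(h)\mathbf 1\{k\in\mathcal H\}$. Under either sign and every assignment, the observed outcomes are independent and uniform. The summands of $\tau$ are bounded and independent, with mean $\pm\beta$, where $\beta=\kappa\prod_{l\in\mathcal H}(k^L-l)/6\ne0$. Chebyshev's inequality and (A4) finish the proof. ∎

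### B.2 Proof of Theorem 2

**Bias.** Let $T^{-i}$ be the assignment generated by the draws of units other than $i$. The event $\{T_i=0,G_i=0\}$ occurs exactly when $C_i$ occurs and $i$ draws nobody. So the conditional law of the assignment in Definition 1 is the law of $T^{-i}$ given $C_i$.

Given $E_{ik}$, the assignment is obtained from this same law by adding $k$ independent uniform draws from $\mathcal N_i^{\mathcal G}$. Write $J_{ik}$ and $U_{ik}$ for the resulting exposures, and set
$$
p_i(k)=\mathbb E\,Y_i(0,k_i^H,U_{ik}),\qquad
b(k)=\frac1N\sum_i\mathbb E\left[Y_i(0,J_{ik},U_{ik})-Y_i(0,k_i^H,U_{ik})\right].
$$
Then $\mathbb E\hat\mu_k=N^{-1}\sum_ip_i(k)+b(k)$ and $\tau=N^{-1}\sum_ip_i(0)-\mathbb E\hat\mu_0$. Therefore
$$
\mathbb E\hat\tau_c-\tau=\frac1N\sum_i\Big\{\sum_kc_kp_i(k)-p_i(0)\Big\}+\sum_kc_kb(k). \tag{A5}
$$

The number of distinct draws rises from $j$ to $j+1$ with probability $1-j/d_i$, so $J_{ik}$ is stochastically at least $J_k$. Since $\operatorname{osc}_i$ is nonincreasing,
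$$
|b(k)|\le\frac1N\sum_i\mathbb E\operatorname{osc}_i(\min\{J_{ik},k_i^H\})\le\omega_k .
$$

Each uniform draw can be generated as follows. Mark it with probability $\theta$. An unmarked draw is uniform on $\mathcal N_i^{\mathcal G}\setminus S_i$. A marked draw is uniform on $S_i$ with probability $|S_i|/(\theta d_i)$, and otherwise uniform on $\mathcal N_i^{\mathcal G}\setminus S_i$.

Only marked draws affect $U_{ik}$. Thus $p_i(k)=\sum_hP_{kh}a_i(h)$, where $a_i(h)\in[0,1]$ is the conditional mean given $h$ marked draws and does not depend on $k$. Substituting in (A5), with $a=N^{-1}\sum_ia_i$, gives the formula.

**Variance.** At most $\Delta^2$ other units lie within distance two of $i$, so $\Pr(C_i)\ge1-q\Delta^2=1/2$. Let $I_i$ indicate that $i$ is focal, and write $N\hat\tau_c=X=\sum_iX_i$. Then $|X_i|\le MI_i$, where $M=2(m+1)(1+\|c\|_1)/q$.

The choices of unit $l$ affect $X_i$ only if $l$ is within distance two of $i$ or is an observed neighbor of a member of $\mathcal N_i^{\mathcal U}$. This holds for at most $2\Delta^2$ units $i\ne l$. The number $W_l$ of focal units among them is binomial with mean at most $1$, and is independent of $I_l$.

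Obtain $X^{(l)}$ by making $l$ nonfocal. Then $|X-X^{(l)}|\le2MI_l(1+W_l)$ and $\mathbb E(1+W_l)^2\le5$. By Efron–Stein,
$$
\operatorname{Var}\hat\tau_c\le\frac{20M^2q}{N}=\frac{160(m+1)^2\Delta^2(1+\|c\|_1)^2}{N}\le\delta_N^2(1+\|c\|_1)^2. \qquad ∎
$$

### B.3 Proof of Theorem 3: Upper Bound

Since $R_N\le1$, we need only consider $\rho+2\theta<1$.

**Lemma 2.** Let $0<t<\alpha(\theta,\rho)$. There are $\eta>0$, with $\rho+2\eta<1$, and $C<\infty$ with the following property. For every $\delta\in(0,1)$, some $c$ supported on $k\le m_0=\lceil\log(1/\delta)/\log(1+2\eta)\rceil$ satisfies
$$
\sum_h\Big|\sum_kc_kP_{kh}-\mathbf 1\{h=0\}\Big|+\sum_k|c_k|\left\{\eta^{1-r}(\rho+2\eta)^k+\delta\right\}\le C\delta^t .
$$

*Proof.* By (A2), choose a small $\eta>0$ and a real point $x$ between the enlarged disks with $v_\eta(x)>t$. Lemma 1 gives a contour $\Gamma$, independent of $\delta$, on which $v_\eta>t$.

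Write $(Pa)(k)=\sum_hP_{kh}a(h)$. By linear programming duality, the minimum of the left side equals the maximum of $a(0)$ subject to
$$
|a(h)|\le1,\qquad |(Pa)(k)|\le\eta^{1-r}(\rho+2\eta)^k+\delta\qquad(0\le h,k\le m_0).
$$
Take a feasible $a$ and extend it by zero. Write $Pa=b+e$, where $|b(k)|\le\eta^{1-r}(\rho+2\eta)^k$ and $|e(k)|\le\delta$ for $k\le m_0$. For $k>m_0$, take $b(k)=0$, so that $|e(k)|\le1$. Define the rational function
$$
F(w)=\sum_h\frac{a(h)\,\theta^h}{(w-1+\theta)^{h+1}}-\sum_k\frac{b(k)}{w^{k+1}} .
$$
Summing geometric series gives $|F|\le\eta^{-1}+\eta^{-r}\le2\eta^{-r}$ on $\overline{\Omega}_\eta$.

For $|w|>1$, we have $\sum_kP_{kh}w^{-k-1}=\theta^h(w-1+\theta)^{-h-1}$, and so $F(w)=\sum_ke(k)w^{-k-1}$. On the outer circle, therefore,
$$
|F|\le\frac{\delta+(1+2\eta)^{-m_0}}{2\eta}\le\frac\delta\eta .
$$
The maximum principle applied to $\log|F|-v_\eta\log\delta$ gives $|F|\le2\eta^{-r}\delta^{v_\eta}$.

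The contour winds once about $0$ and does not wind about $1-\theta$. Hence
$$
|b(0)|=\frac1{2\pi}\Big|\oint_\Gamma F(w)\,dw\Big|\le\frac{\operatorname{length}(\Gamma)}{\pi\eta^r}\,\delta^t .
$$
Finally, $a(0)=(Pa)(0)=b(0)+e(0)$ and $|e(0)|\le\delta\le\delta^t$. ∎

To apply the lemma, note that $\Lambda(j)\le\eta^{1-r}(\rho+\eta)^j$ for every $j\ge0$. Suppose $k\le\min\{\eta,g^H\}d_{\min}$. Then $J_k\le\lceil g^Hd_{\min}\rceil$, and each draw is new with conditional probability at least $1-\eta$. It follows that
$$
\omega_k\le\eta^{1-r}\,\mathbb E(\rho+\eta)^{J_k}\le\eta^{1-r}(\rho+2\eta)^k. \tag{A6}
$$
If $\rho=0$ and $r=1$, then $\omega_k=\mathbf 1\{k=0\}$, and (A6) holds at all degrees.

Take $\delta=\delta_N$. Then $m_0=O(\log N)$, so for large $N$ we have $m_0\le m$ and (A6) holds for all $k\le m_0$. By Theorem 2 and Lemma 2, the root mean squared error of $\hat\tau_{c^*}$ is at most
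$$
B(c^*)+\delta_N(1+\|c^*\|_1)\le(C+1)\,\delta_N^t .
$$
Now use $\delta_N=N^{-1/2+o(1)}$ and let $t\uparrow\alpha$. ∎

### B.4 Proof of Theorem 3: Lower Bound

Fix $0<\theta'<\theta$, and let $P'$ be the binomial kernel with parameter $\theta'$.

**Lemma 3.** Let the real sequences $a,b$, which may depend on $N$, satisfy $|a(h)+b(k)|\le1/2$ and $|b(k)|\le\rho^k$. Put
$$
e=P'a+b,\qquad\beta=\frac1{6N}\sum_i\{b(k_i^H)-b(0)\}.
$$
If $N\sup_ke(k)^2\to0$ and $N\beta^2\to\infty$, then $R_N\ge\beta^2/10$ for large $N$.

*Proof.* Form an undirected unobserved network by retaining each edge of $\mathcal G$ independently with probability $\theta'$. Use (A3) with $\mu(k,h)=a(h)+b(k)$.

Assumption 1 holds. Assumption 3 holds because $\operatorname{osc}_i(k)\le\rho^k$. By Hoeffding's inequality, Assumption 2 fails with probability at most $N\exp\{-2(\theta-\theta')^2d_{\min}\}=o(1)$.

Condition on all the randomness of the design. The outcome of an untreated unit $i$ depends only on $Z_i$ and on the edges from $i$ to treated units. These edge sets are disjoint for distinct untreated units. The outcomes are therefore independent, with density $1\pm e(G_i)(2y-1)$ for untreated units and the uniform density for treated units. Their joint $\chi^2$ divergence from the uniform law is at most
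$$
\big(1+\sup_ke(k)^2/3\big)^N-1=o(1).
$$
So the two laws of the data have total variation distance $o(1)$.

Since $G_i=0$ implies $U_i=0$, the ANSE does not depend on the design. Under prior $\pm$, it has mean $\pm\beta$ and variance at most $1/N$. Apply Chebyshev's inequality and (A4). ∎

**The case $\rho+2\theta>1$.** Choose $\theta'$ with $\rho+2\theta'>1$, and choose $w\in[0,\rho]\cap(1-2\theta',1)$. Then $z=(w-1+\theta')/\theta'$ lies in $(-1,1)$. With $a(h)=z^h/4$ and $b(k)=-w^k/4$, we have $e=0$ and $\beta\to1/24$. Lemma 3 gives $R_N\ge10^{-4}$ for large $N$.

For the claim about nonnegative spillovers, put $A=2/(1-|z|)$ and replace $\pm\mu$ in (A3) by
$$
\frac{\pm(z^h-w^k)-A|z|^h-w^k}{2A+6}.
$$
Both functions are nondecreasing in $h$ and $k$, and the saturation bound still holds. The two laws of the data coincide, while the two limits of $\tau$ differ by $1/(6A+18)$. Thus no estimator is uniformly consistent.

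**The case $\rho+2\theta\le1$.** Now $\rho+2\theta'<1$. For the rest of this proof, $D_{\mathcal U}$, $\Omega$ and $v$ refer to $\theta'$, and $\alpha'=\alpha(\theta',\rho)$. When $\rho=0$, we take $\partial D_{\mathcal G}$ to mean a small circle about $0$.

**Lemma 4.** There are $L_0,c_1>0$ such that, for every large $L\in L_0\mathbb N$, there is a function $f$ with the following properties.

1. It is analytic on $\Omega$ and across the boundary circles except at $1$. It is bounded in $\Omega$ near $1$, and $f(\bar w)=\overline{f(w)}$.
2. It satisfies $|f|\le e^{-L}$ on the unit circle and $|f|\le1$ on $\partial D_{\mathcal U}$.
3. If $\rho>0$, then $|f|\le1$ on $\partial D_{\mathcal G}$. If $\rho=0$, it has a simple pole at $0$ with residue in $[0,1]$.
4. $\big|\oint_{\partial D_{\mathcal G}}f(w)\,dw\big|\ge c_1L^{-1/2}e^{-L\alpha'}$.

*Proof.* If $\rho=0$, take $f(w)=(1-2\theta')e^{-L\phi_{\theta'}(w)}/w$. The properties follow from Appendix A.1, because $|w|\ge1-2\theta'$ on $D_{\mathcal U}$ and $\phi_{\theta'}(0)=\alpha'$.

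Suppose $\rho>0$. Let $\phi=v+iv^*$, where $v^*$ is a harmonic conjugate. By symmetry, we may take $\phi$ real on the interval $(\rho,1-2\theta')$. The domain $\Omega$ is doubly connected, so the periods of $\phi$ are the multiples of one imaginary number. Hence $f=e^{-L\phi}$ is single-valued for all $L$ in some $L_0\mathbb N$. Schwarz reflection and $|f|=e^{-Lv}$ give properties 1–3.

On this interval, $v$ vanishes at both ends and attains its maximum $\alpha'$ at an interior point $x$. Therefore $\alpha'-\phi$ has a zero at $x$ of even order $\ell\ge2$, with positive leading coefficient. Near $x$, write $\phi=\alpha'-\psi^\ell$, where $\psi$ is conformal, real on the real axis, and satisfies $\psi(x)=0<\psi'(x)$.

For small $s_0$, the arc $\zeta(s)=\psi^{-1}(se^{i\pi/\ell})$, $0\le s\le s_0$, lies in the closed upper half-plane. Along it, $\phi=\alpha'+s^\ell$. By Lemma 1, continue the arc to $-1$ within $\{v>t\}$, where $t=\alpha'+s_0^\ell/2$. Close the path with its mirror image to obtain $\Gamma$. Cauchy's theorem and symmetry give
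$$
\oint_{\partial D_{\mathcal G}}f\,dw=\oint_\Gamma f\,dw=2i\,e^{-L\alpha'}\int_0^{s_0}e^{-Ls^\ell}\operatorname{Im}\zeta'(s)\,ds+O(e^{-Lt}).
$$
Since $\operatorname{Im}\zeta'(0)=\sin(\pi/\ell)/\psi'(x)>0$, the last integral is asymptotic to a positive multiple of $L^{-1/\ell}$. As $\ell\ge2$ and $t>\alpha'$, property 4 follows. ∎

With circles oriented counterclockwise, define
$$
a(h)=\frac1{8\pi i}\oint_{\partial D_{\mathcal U}}\Big(\frac{w-1+\theta'}{\theta'}\Big)^hf(w)\,dw,\qquad
b(k)=\frac1{8\pi i}\oint_{\partial D_{\mathcal G}}w^kf(w)\,dw. \tag{A7}
$$
These numbers are real by symmetry. They satisfy $|a(h)|\le\theta'/4\le1/8$ and $|b(k)|\le\rho^k/4$.

By the binomial theorem, $(P'a)(k)=(8\pi i)^{-1}\oint_{\partial D_{\mathcal U}}w^kf\,dw$. Apply Cauchy's theorem to $\Omega$ with a shrinking disk about $1$ removed. The extra arcs contribute nothing in the limit, since $f$ is bounded there. We obtain
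$$
e(k)=\frac1{8\pi i}\oint_{|w|=1}w^kf(w)\,dw,\qquad\text{so}\qquad|e(k)|\le e^{-L}/4 .
$$

Choose $L=\tfrac12\log N+\log\log N+O(1)$ in $L_0\mathbb N$. Then $N\sup_ke(k)^2\to0$. Property 4 gives $|b(0)|\ge N^{-\alpha'/2-o(1)}$, while $|b(k_i^H)|\le\rho^{g^Hd_{\min}}$ is smaller than every power of $1/N$. Thus $\beta^2\ge N^{-\alpha'-o(1)}$, and $N\beta^2\to\infty$ because $\alpha'<1$.

Lemma 3 gives $R_N\ge N^{-\alpha'-o(1)}$. Let $\theta'\uparrow\theta$ and use (A1). ∎

### B.5 Proof of Corollary 1

Fix $t\in(0,\alpha)$ and $\delta\in(0,1)$, and take $c$ from Lemma 2. Its support is fixed, so (A6) holds on it for large $N$.

Consider the union of a uniform $k^L$-subset of $\mathcal N_i^{\mathcal G}$ and $k$ further uniform draws from $\mathcal N_i^{\mathcal G}$. Given its size $J'_{ik}$, this set is uniform. Replace $\hat\mu_k$ by
$$
\frac1N\sum_i\sum_j\Pr(J'_{ik}=j)\,\frac{\mathbf 1\{T_i=0,G_i=j\}\,Y_i}{\Pr(T_i=0,G_i=j)} .
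$$
Treatments outside $\mathcal N_i^{\mathcal G}$ are independent of those inside. So this statistic is unbiased for the mean outcome when $k$ draws are added to the conditional law in Definition 1. The bias argument of Appendix B.2 applies, because $J'_{ik}$ is stochastically at least $J_k$. The absolute bias is therefore at most $C\delta^t$.

Only $j\le k^L+m_0$ occur. For these,
$$
\Pr(T_i=0,G_i=j)\ge j^{-j}(pd_i)^j(1-p)^{d_i+1}\ge j^{-j}e^{-4pd_{\max}}=(N/\Delta^2)^{-o(1)}.
$$
Each treatment enters at most $2\Delta+1$ summands, so Efron–Stein bounds the variance by $(N/\Delta^2)^{-1+o(1)}$. Letting $\delta\downarrow0$ sufficiently slowly gives uniform consistency. ∎

### B.6 Proof of Theorem 4

(a) Identity (A5) and the variance bound use only Assumption 1. Each exceptional unit contributes at most $1+\|c\|_1$ in absolute value inside the braces of (A5). The other units obey the earlier bound, and now $|b(k)|\le\omega_k+\varepsilon$. The absolute bias is thus at most $B(c)+2\varepsilon(1+\|c\|_1)$. Chebyshev's inequality gives the coverage.

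(b) For the upper bound, repeat Appendix B.3 with $\delta=\delta_N+2\varepsilon$. For $\nu\ge1/2$, the lower bound follows from Theorem 3.

For $\nu<1/2$, use (A7) with the smallest $L\in L_0\mathbb N$ such that $e^{-L}\le\varepsilon$. Replace $b$ by $\tilde b=b-e$. For large $N$,
$$
P'a+\tilde b=0,\qquad|a(h)+\tilde b(k)|\le1/2,\qquad|\tilde b(k)|\le\rho^k+\varepsilon .
$$
The proof of Lemma 3 applies, with Assumption 3 now holding up to $\varepsilon$. The replacement changes $\beta$ by $O(\varepsilon)$. Since $\alpha'<1$, we still have $|\beta|\ge\varepsilon^{\alpha'+o(1)}$ and $N\beta^2\to\infty$. Hence $R_N\ge\varepsilon^{2\alpha'+o(1)}$, and (A1) completes the proof. ∎
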